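\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Si}{\Sigma}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A sharp higher type adjunction inequality for Donaldson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Donaldson invariants of a four-manifold with $b^+>1$ are annihilated by the cap product of any class in $H^1$ with any class in $H_2$. It follows that Mu\~noz's higher type adjunction inequality holds with its correction term doubled, with no condition on the first homology. The resulting inequality is sharp. The proof uses a trace formula in the Fukaya-Floer complex of a non-separating hypersurface.
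\end{abstract}

\maketitle

\section{Introduction}

We prove a sharp form of the higher type adjunction inequality for the Donaldson invariants of a four-manifold with $b^+>1$. Mu\~noz~\cite{M1}, in parallel with the Seiberg-Witten results of Ozsv\'ath and Szab\'o~\cite{OS}, showed that the adjunction inequality of Kronheimer and Mrowka~\cite{KM1} improves when a basic class is detected by inserting loops on the surface or powers of $x^2-4$. The gain is the degree of the insertion in general, and twice that degree under extra conditions on the first homology. We show that these conditions are unnecessary.

The Seiberg-Witten inequalities were studied further by Mu\~noz and Wang~\cite{MW} and by Sung~\cite{Su}. He, Li and Wang~\cite{HLW} have recently announced a proof of the Seiberg-Witten simple type conjecture. We use none of these results, and for Donaldson invariants we know of no earlier improvement on~\cite{M1}. The question does not disappear for manifolds of simple type, since loops can act non-trivially on their invariants.

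The input in~\cite{M1} is the Fukaya-Floer ring of $\Si\times S^1$. Its relations alone cannot give our results: in genus $g$ there is a non-zero product of $2g-2$ loops, and Chen and Scaduto~\cite{CS} found that $x^2-4$ has nilpotency order $2\lceil g/2\rceil-1$ on the Floer homology. Our new input is a vanishing theorem for closed manifolds.

Let us fix the notation. A four-manifold $X$ is smooth, closed, connected, oriented and homology oriented, and \emph{always has $b^+>1$}. Homology has complex coefficients unless otherwise stated. For $w\in H^2(X;\Z)$ the Donaldson invariant is a linear map
$$D^w_X:\A(X)=\Sym^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)\to\C .$$
Let $x$ be the point class and $\wp=x^2-4$. Some power of $\wp$ annihilates $D_X^w$~\cite{M2}, and the least exponent is the order of finite type of $X$. Grade $\tilde\A(X)=\C[\wp]\otimes\Lambda^*H_1(X)$ by $d(\wp)=2$ and $d(\gamma)=1$ for $\gamma\in H_1(X)$. For a connected embedded oriented surface $\Si$, define $\tilde\A(\Si)$ in the same way and let it act through the inclusion. We call $\Si$ \emph{odd} if some integral class pairs oddly with it.

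By~\cite[theorem 6 and remark 7]{M3}, for $a\in\tilde\A(X)$ and $h\in H_2(X)$,
\begin{equation}\label{structure}
D^w_X(ae^{h+\lambda x})=e^{Q(h)/2+2\lambda}\sum_Kp_{K,a}(h,\lambda)e^{K\cdot h}
+e^{-Q(h)/2-2\lambda}\sum_Kq_{K,a}(h,\lambda)e^{iK\cdot h}.
\end{equation}
Here $Q$ is the intersection form, and $K$ runs over finitely many characteristic classes, taken modulo torsion. The $p_{K,a}$ and $q_{K,a}$ are polynomials, and the former determine the latter.

\begin{defn}[\cite{M1}]
Let $b\in\tilde\A(X)$. A class $K$ is \emph{basic for $D^w_X(b\,\bullet)$} if $p_{K,ba}\ne0$ for some $a\in\Lambda^*H_1(X)$. For $b=1$ we just call $K$ basic. The largest degree of a homogeneous $b$ for which $K$ is basic is denoted by $d(K)$.
\end{defn}

These notions do not depend on $w$~\cite{M1,M3}. Let $\Si$ have genus $g\ge1$ and either have $\Si^2>0$ or be odd with $\Si^2=0$. If $b\in\tilde\A(\Si)$ is homogeneous and $K$ is basic for $D^w_X(b\,\bullet)$, then~\cite[theorem 1.6]{M1} states that
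\begin{equation}\label{old}
|K\cdot\Si|+\Si^2+d(b)\le 2g-2 .
\end{equation}
Theorems 1.7 and 1.8 of~\cite{M1} replace $d(b)$ by $2d(b)$ when $b_1(X)=0$, or when an isotropic subspace of $H_1(\Si)$ of dimension at least $d(b)-1$ dies in $H_1(X)$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a four-manifold with $b^+>1$, and let $\Si\subset X$ be a surface of genus $g\geq1$ which either has $\Si^2>0$ or is odd with $\Si^2=0$. Let $b\in\tilde\A(\Si)$ be homogeneous. If $K$ is basic for $D^w_X(b\,\bullet)$, then
$$|K\cdot\Si|+\Si^2+2d(b)\le 2g-2 .$$
If $b\in\Lambda^*H_1(\Si)$, the same inequality holds for every non-torsion surface with $\Si^2\ge0$, odd or not.
\end{thm}

It rests on a general relation among the Donaldson invariants.

\begin{thm}\label{vanish}
Let $X$ be a four-manifold with $b^+>1$. For all $w\in H^2(X;\Z)$, $\theta\in H^1(X)$, $S\in H_2(X)$ and $z\in\A(X)$,
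$$D^w_X\big((\theta\cap S)\,z\big)=0 .$$
\end{thm}

Equivalently, as a function of the loops, $D^w_X$ lies in the exterior algebra of the radical of the cup product $H^1(X)\otimes H^1(X)\to H^2(X)$. The first corollary below halves the bound $g$ of~\cite[theorem 1.1]{M1}; it was known for $b_1=0$. The second extends~\cite[theorem 1.7]{M1}.

\begin{cor}\label{order}
If $X$ contains a surface of genus $g$ as in the first sentence of theorem~\ref{main}, then its order of finite type is at most $\lceil g/2\rceil$.
\end{cor}

\begin{cor}\label{dK}
Let $\Si$ be such a surface, and suppose that $H_1(X)$ is spanned by the image of $H_1(\Si)$ and the classes $\theta\cap S$. (This holds for every $\Si$ if the cup product on $H^1(X)$ has zero radical.) Then $|K\cdot\Si|+\Si^2+2d(K)\le2g-2$ for every basic class $K$.
\end{cor}

The construction in~\cite[\S1]{M1} shows that theorem~\ref{main} is sharp for every $g$ and every value $d(b)=m<g$. A K3 surface has basic class $0$ and contains an odd surface of genus $g-m$ and square $2(g-m)-2$. Form the connected sum with $m$ copies of $S^1\times S^3$, and tube the surface to a torus $S^1\times(\text{unknot})$ in each copy. Equality holds when $b$ is the product of the $m$ circle factors. One such torus on its own shows that null-homologous surfaces must be excluded.

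One case remains out of reach of our method: when $\Si^2=0$ and $\Si$ is not odd, we count the loops in $b$ but not the powers of $\wp$. For manifolds of simple type, theorem~\ref{main} therefore covers all non-torsion surfaces with $\Si^2\ge0$.

In section~\ref{complex} we write $D^w_X$ as a trace on the Fukaya-Floer complex of a hypersurface dual to $\theta$, provided that $w$ is odd on a surface in it. Section~\ref{topology} gives a condition under which such a hypersurface exists. In section~\ref{relations} we derive relations from the trace formula. The main point is that inserting $\theta\cap S$ differentiates the complex with respect to its parameter, while the relevant eigenvalues of the point class are constant. The results above are proved in section~\ref{proofs}.

\section{The Fukaya-Floer complex of a non-separating hypersurface}\label{complex}

Fukaya-Floer homology~\cite{Fu,BD} handles surfaces which cross a neck. Following Daemi and Xie~\cite[\S3.3]{DX}, we give each surface its own square-zero variable. We also let one loop cross the neck and record it by an odd variable, much as in the connected sum theory of~\cite[chapter 7]{Do}. Self-gluing formulas are familiar in Floer theory; see~\cite[\S2]{LM} for the monopole version.

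Let $\cR$ be the ring of formal sums $\sum_Ic_It_I$, where $I$ runs over the finite sets of positive integers, $c_I\in\C$, $t_I=\prod_{i\in I}t_i$ and $t_i^2=0$. For each $j$, write $a\in\cR$ as $a_0+t_j\nabla_ja$, where $a_0$ and $\nabla_ja$ do not involve $t_j$.

Choose embedded surfaces $S_1,S_2,\dots$ in $X$ which represent each member of a fixed basis $B_1,\dots,B_l$ of $H_2(X;\Q)$ infinitely often, and represent no other class. Put $e^{tS}=\sum_It_I\prod_{i\in I}S_i$. Then $D^w_X(ze^{tS})$ is the image of $D^w_X(ze^{\sum s_kB_k})$ under the injective ring homomorphism
$$\C[[s_1,\dots,s_l]]\to\cR,\qquad s_k\mapsto\sum_{[S_i]=B_k}t_i .$$
Since the power series ring is a domain,
\begin{equation}\label{nil}
D^w_X(ze^{tS})\text{ is nilpotent}\iff D^w_X\big(z\cdot\Sym^*H_2(X)\big)=0 .
\end{equation}
The next lemma allows us to treat $\nabla_j$ as a derivation of a field.

\begin{lem}\label{field}
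Let $f\in\cR$ be non-nilpotent, and let $B\subset\cR$ be a finitely generated subalgebra containing $f$. There is a $\C$-algebra homomorphism $\varphi$ from $\cR$ to an algebraically closed field $\K$ such that $\varphi(f)\ne0$ and the following holds. For all but finitely many $j$, there is a $\C$-linear derivation $c\mapsto c'$ of $\K$ with $\varphi(a)'=\varphi(\nabla_ja)$ for all $a\in B$.
\end{lem}

\begin{proof}
Take a minimal prime $\mathfrak q$ of $B$ with $f\notin\mathfrak q$. The localization of $\cR$ at $B\setminus\mathfrak q$ is non-zero, and any of its primes contracts to $\mathfrak q$. This gives $\varphi$ with $B\cap\ker\varphi=\mathfrak q$. Since $\varphi(t_j)=0$, the maps $\varphi\nabla_j$ and $\varphi\nabla_{j_1}\cdots\nabla_{j_k}$, for distinct indices, obey the Leibniz rule.

Let $a\in\mathfrak q$. By minimality, $ca^k=0$ for some $k$ and some $c\in B\setminus\mathfrak q$. Applying $\varphi\nabla_{j_1}\cdots\nabla_{j_k}$ and using $\varphi(a)=0$ gives
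$$k!\,\varphi(c)\,\varphi(\nabla_{j_1}a)\cdots\varphi(\nabla_{j_k}a)=0 .$$
So $\varphi(\nabla_ja)\neq0$ for fewer than $k$ values of $j$. As $\mathfrak q$ is finitely generated, $\varphi\nabla_j$ kills $\mathfrak q$ for almost all $j$. It then defines a derivation $B/\mathfrak q\to\K$, which extends to $\K$ because the characteristic is zero.
\end{proof}

Let $Y$ be a closed connected oriented three-manifold with a $U(2)$-bundle $V$. Assume that $Y$ is \emph{admissible}, meaning that $c_1(V)$ is odd on some closed oriented surface in $Y$. We use the determinant one gauge group, and choose a holonomy perturbation making the critical points non-degenerate and the trajectory spaces regular. The critical points are irreducible and span a finite-dimensional $\Z/2$-graded complex vector space $C$. We use the standard transversality, compactness, gluing and orientation theory for instantons on $\R\times Y$ and on cobordisms; see~\cite[chapters 4 and 5]{Do} and~\cite[\S3]{KM2}.

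Fix disjoint oriented links $\delta_1,\delta_2,\dots$ in $Y$ and a point $y$ off them. A \emph{marked cobordism} is a connected cobordism $W$ from $Y$ to $Y$, with an extension of $V$ and the following oriented submanifolds, called markings:
\begin{itemize}
\item for each $i$, a surface running from $\delta_i$ to $\delta_i$, labelled by $t_i$;
\item an arc from $y$ to $y$, labelled by an odd variable $\epsilon$;
\item a finite list $z$ of interior points and closed one-manifolds.
\end{itemize}
They are in general position: two surfaces meet transversely, no three meet, and the other markings meet nothing. Setting a variable to zero means erasing its marking, which $z$ may then meet. Brackets denote supercommutators, and $\Str$ is the supertrace.

\begin{prop}\label{trace}
There are an odd operator $\cD=\partial+\epsilon u$ on $\cR[\epsilon]\otimes C$ and, for each marked cobordism, a homogeneous operator $\cF=\Phi+\epsilon\Psi$, with the following properties.
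\begin{enumerate}
\item[(a)] $\cD^2=0$ and $[\cD,\cF]=0$.
\item[(b)] Glue marked cobordisms $W_1,\dots,W_n$ cyclically to a closed manifold $Z$ with $b^+>1$ and a bundle with $c_1=w$. Let the surfaces close up to $S_i$ and the arcs to a loop $\gamma$, and put $z=z_1\cdots z_n$. Then
$$c\,\Str(\cF_n\cdots\cF_1)=D^w_Z(ze^{tS})\pm\epsilon D^w_Z(\gamma ze^{tS}).$$
The constant $c$ is non-zero and, up to sign, depends only on conventions. It is unchanged by inserting product cobordisms in which $z$ is a point.
\item[(c)] For the product cobordism with $t_j=0$ and $z=\{0\}\times\delta_j$, one can take $\cF=\pm\nabla_j\cD$. For the product cobordism with $\epsilon=0$ and $z=(0,y)$, one can take $\Phi=\pm u$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Representatives.} Attach cylindrical ends. For each marking $N$, choose two gauge equivariant sections $\sigma_1(A,p),\sigma_2(A,p)\in\mathfrak{sl}(V_p)$, where $A$ is a connection and $p\in N$. To cut down by $N$, add a point $p\in N$ and a point $[c_1:c_2]\in\C P^1$, and impose
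$$c_1\sigma_1(A,p)+c_2\sigma_2(A,p)=0 .$$
This changes the dimension by $\dim N-4$. The degeneracy locus is dual to $c_2(\mathfrak{sl}(V))=-p_1(\mathfrak{su}(V))$, so with weight $1/4$ it represents $\mu(N)$.

We build the sections from holonomies, in the manner of the perturbations of~\cite[\S3]{Kr}. A basic section is a cut-off function of $p$ times the average of the traceless holonomy of $A$ over a smooth family of loops based at $p$. The family is chosen so that, for each $p'\ne p$, almost none of the loops passes through $p'$. We use a Banach space of convergent sums of basic sections, built from countably many families which approximate all loops. These sections have two properties.
\begin{enumerate}
\item[(i)] If $A$ is irreducible on the region where the loops lie, their values at $(A,p)$ span $\mathfrak{sl}(V_p)$, by Burnside's theorem.
\item[(ii)] If $A_k\to A$ in the sense of Uhlenbeck and $p_k\to p$, where $p$ is not a bubble point, then $\sigma(A_k,p_k)\to\sigma(A,p)$, by dominated convergence.
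\end{enumerate}
On $\R\times Y$ the markings are $\R\times\delta_i$ and $\R\times y$. Their sections are translation invariant and use loops within time $1$ of $p$. On $W$ we use the same sections on the ends. Over the rest of $W$ we use loops in a fixed compact set which contains a slab of each end.

By unique continuation, a solution is irreducible on every slab. The sections for different markings vary independently, so by (i) and the Sard-Smale theorem all cut-down spaces are regular for a generic choice. In particular a constant trajectory satisfies none of the conditions, because they have codimension four while $\delta_i$ and $y$ have dimension at most one.

\emph{Compactness.} Consider a cut-down space of dimension at most one on $W$, or at most two on the cylinder before dividing by translations. A sequence in it subconverges to a broken solution with bubbles. By (ii), the condition at a marked point survives unless the point runs into a bubble. Hence a marked point cannot otherwise escape into a region where the limit is constant.

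A bubble lowers the index by at least $8$. It releases at most two surfaces, or one curve, or one point, and this raises the dimension by at most $4$. By regularity there are therefore no bubbles. The zero-dimensional spaces are finite. The ends of the one-dimensional spaces are the once broken solutions, with the marked points distributed between the two levels in all possible ways.

\emph{The operators.} The coefficient of $t_I$ in $\partial$ counts isolated trajectories modulo translation, cut down by the $\R\times\delta_i$ with $i\in I$. The coefficient of $t_I$ in $u$ counts those which are also cut down by $\R\times y$. Define $\Phi$ and $\Psi$ in the same way on $W$, always cutting down by $z$. Orientations follow the Koszul rule, a marking having the parity of its dimension. Since $t_i^2=\epsilon^2=0$, multiplying these operators enumerates the distributions of marked points between levels. Counting the ends of the one-dimensional spaces gives (a).

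For (c), give $z$ the sections of the erased marking. Dividing by translations is the same as requiring the point on $\R\times\delta_j$, or on $\R\times y$, to have time coordinate zero. So the two sides count the same solutions.

\emph{The trace.} Stretch all $n$ necks of $Z$. The sections agree on the ends, so they define sections on $Z$. For long necks there are no reducible solutions, because $Y$ is admissible. The zero-dimensional counts are then the Donaldson invariants. Indeed, a generic interpolation from our sections to ones pulled back from neighbourhoods of the markings, which are representatives of the usual kind~\cite[\S2]{KM1}, gives a compact cobordism by the same count of bubbles. The perturbation on the necks is treated as in the ordinary gluing theorem.

As the necks become long, the compactness argument shows that isolated cut-down solutions converge to cyclic chains of isolated cut-down solutions on the $W_k$, with matching limits and no trajectories in the necks. Conversely, by the gluing theorem each chain arises from exactly two solutions, which differ by the gluing parameter $-1$ on one neck. Both have the sign of the chain, multiplied by $(-1)^{\deg\rho}$, where $\rho$ is the critical point at which the chain closes up. These are the same gluing parameters and signs as without markings. Summing over chains gives (b).
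\end{proof}

\section{Surgery and infinite cyclic covers}\label{topology}

We need two known formulas. The first is the blow-up formula~\cite{FS}. Let $\hat X=X\#\overline{\C P}{}^2$, with exceptional class $E$. For $z\in\A(X)$,
\begin{equation}\label{blow}
D^w_{\hat X}(z)=D^w_X(z),\qquad D^{w+E}_{\hat X}(Ez)=\pm D^w_X(z).
\end{equation}
Also $D^w_{\hat X}(ze^{sE})=D^w_X(zB(x,s))$, where $B(x,s)\in\Q[x][[s]]$ and $B(2,s)=e^{-s^2/2}\cosh s$. Compare the highest powers of $\lambda$ attached to a given $K$ in~\eqref{structure}. This shows that if $K$ is basic for $D^w_X(b\,\bullet)$, then $K\pm E$ are basic for $D^w_{\hat X}(b\,\bullet)$.

Now blow up a point of a surface $\Si$ with $\Si^2>0$. The proper transform is odd, has the same genus, and has square $\Si^2-1$. For one choice of sign, $|K\cdot\Si|+\Si^2$ is unchanged. So adjunction inequalities for $\Si^2>0$ reduce to the odd square-zero case.

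The second formula concerns surgery on a loop $\eta\subset X$ which is non-zero in $H_1(X;\Q)$. Let $X_\eta$ be the result, with either framing. Then $H_1(X_\eta)=H_1(X)/\eta$, and $X$ and $X_\eta$ have the same intersection lattice modulo torsion. For an extension to $X_\eta$ of $w|_{X\setminus\eta}$, again written $w$, there is a constant $c\ne0$ such that
\begin{equation}\label{surgery}
D^w_{X_\eta}(z)=c\,D^w_X(\eta z),\qquad z\in\A(X\setminus\eta).
\end{equation}
This is~\cite[theorem 7.16]{Do}; see also~\cite[\S6]{DLVW}.

The following lemma is the limiting argument of~\cite[p.~709]{KM1}.

\begin{lem}\label{ordinary}
Let $\Si\subset X$ be a non-torsion surface of genus $g\ge0$ with $\Si^2\ge0$. Then $|K\cdot\Si|+\Si^2\le2g-2$ for every basic class $K$. In particular, if $g=0$, all Donaldson invariants of $X$ vanish.
\end{lem}

\begin{proof}
We may assume that $\Si^2=0$ and $K\cdot\Si\ge0$. Choose a connected surface $S$ which meets $\Si$ in $k>0$ points, all positive. Smooth the union of $S$ with $N$ parallel copies of $\Si$, and add a trivial handle. The result has genus $g(S)+N(g-1+k)+1$ and square $S^2+2Nk$. For large $N$, inequality~\eqref{old} with $b=1$ gives
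$$K\cdot S+NK\cdot\Si+S^2+2Nk\le2g(S)+2N(g-1+k).$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

Let $\theta\in H^1(X;\Z)$ be primitive. Let $\tilde X$ be its infinite cyclic cover, with deck transformation $\tau$. Then $M=H_1(\tilde X;\Q)$ is finitely generated over the principal ideal domain $\Gamma=\Q[\tau^{\pm1}]$. Define
$$T_\theta=\text{image of the $\Gamma$-torsion of $M$ in }H_1(X;\Q).$$
Milnor's exact sequence~\cite{Mi}, with rational coefficients, reads
$$H_2(\tilde X)\to H_2(X)\to M\xrightarrow{\tau-1}M\to H_1(X)\xrightarrow{\theta}\Q .$$
The composite $H_2(X)\to M\to H_1(X)$ is $\pm\theta\cap(\cdot)$. Hence
\begin{equation}\label{inT}
\theta\cap H_2(X;\Q)\subset T_\theta\subset\ker\theta .
\end{equation}
Let $L$ be the image of $H_2(\tilde X;\Q)$ in $H_2(X;\Q)$. Since $M$ is the sum of a free module and a finite-dimensional torsion module,
$$\dim T_\theta=\dim\ker(\tau-1)=\operatorname{codim}L .$$

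\begin{lem}\label{admissible}
We have $\dim T_\theta\le b^+$. If $\dim T_\theta<b^+$, then some blow-up of $X$ contains a connected hypersurface $Y$ dual to $\theta$, and a surface $F\subset Y$ with $F\cdot E=\pm1$ for one of the exceptional classes $E$.
\end{lem}

\begin{proof}
Let $Y_0\subset X$ be dual to $\theta$, and let $I$ be the image of $H_2(Y_0;\Q)$ in $H_2(X;\Q)$. It is isotropic. A class in $I^\perp$ meets $Y_0$ in a rationally null-homologous cycle, so it comes from $X\setminus Y_0$ and lies in $L$. Thus $L^\perp\subset I$, and $\operatorname{codim}L\le b^+$.

Suppose that the inequality is strict, so that $L$ contains a class of positive square. By Poincar\'e duality and the universal coefficient theorem over $\Gamma$, the equivariant intersection form on $H_2(\tilde X;\Q)/(\Gamma\text{-torsion})$ is unimodular. In a basis it is a Hermitian matrix $A(\tau)$, non-singular at every point of the unit circle. Since $A(1)$ has a positive vector, the positive eigenspaces of $A(\tau)$ form a non-zero complex vector bundle over the circle.

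Choose a nowhere zero section $v$ of this bundle over the upper semicircle, real at $\pm1$ and normalized by $v^*Av=1$. Extend it by $v(\bar\tau)=\overline{v(\tau)}$. It is continuous and piecewise smooth, so its Fourier series converges absolutely, and the coefficients are real. Approximate it by a rational Laurent polynomial in the $\ell^1$ norm of the coefficients, and clear denominators. We get a class $F\in H_2(\tilde X;\Z)$ whose intersection numbers $a_k=F\cdot\tau^kF$ satisfy
$$a_0>2\sum_{k>0}|a_k| .$$

Represent $F$ by a connected embedded surface whose projection to $X$ is a generic immersion. Its double points correspond to the points of $F\cap\tau^kF$ for $k>0$. Two such points with the same $k$ and opposite signs can be removed by tubing $F$ along an arc in $\tau^kF$. This leaves $\sum_{k>0}|a_k|$ double points. Blowing them up gives an embedded surface of square $a_0-2\sum_{k>0}|a_k|>0$ on which $\theta$ vanishes. Blow up points on it until its square is zero, and call it $F$ again.

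Since $\theta|_F=0$, there is a hypersurface dual to $\theta$ and disjoint from $F$. Since $\theta$ is primitive, the usual tubing of components makes it connected, and the tubes can avoid $F$. Finally, tube it to the boundary $F\times S^1$ of a neighbourhood of $F$. The result is $Y$.
\end{proof}

In this situation one of $w$ and $w+E$ makes $Y$ admissible. By~\eqref{blow}, either choice recovers $D^w_X$.

\section{New relations for the Donaldson invariants}\label{relations}

Suppose that $Y\subset X$ is connected, admissible for $w$, and dual to a primitive class $\theta$. Cut $X$ along $Y$ to get a cobordism $W$. Take the surfaces $S_i$ of section~\ref{complex} in general position and put $\delta_i=S_i\cap Y$, so that $[\delta_i]=\pm\theta\cap S_i$. Take a loop $\gamma$ which crosses $Y$ once, at $y$. The image of $H_1(W)$ is $\ker\theta$. So any product $z_0$ of point classes and integral classes in $\ker\theta$ makes $W$ a marked cobordism.

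The first proposition uses the familiar principle that a loop acts as the derivative of a twisted differential. Its first order case in Fukaya-Floer homology appears in~\cite[\S3.1]{M2}.

\begin{prop}\label{derivative}
Let $\theta$ be primitive, with $\dim T_\theta<b^+$. Then $D^w_X((\theta\cap S)z)=0$ for all $S\in H_2(X)$ and $z\in\A(X)$.
\end{prop}

\begin{proof}
By lemma~\ref{admissible} and~\eqref{blow}, we may assume that we are in the situation just described. We may also take $S$ to be one of the basis elements $B_k$. By~\eqref{nil}, it is enough to show that for each $z_0$ the elements
$$D^w_X\big((\theta\cap S)z_0e^{tS}\big),\qquad D^w_X\big(\gamma(\theta\cap S)z_0e^{tS}\big)$$
are nilpotent. Suppose that one of them, $f$, is not. Apply lemma~\ref{field} to the algebra generated by $f$ and the matrix entries of $\partial$ and $u$. Choose one of the indices $j$ that it provides with $[S_j]=S$. Apply $\varphi$ to all coefficients, and let a prime denote the entrywise derivative.

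Write $X$ as the union of $W$ and a product cobordism marked by $\delta_j$, erasing $S_j$. As $\varphi(t_j)=0$, proposition~\ref{trace}(b) and (c) show that $\varphi(f)$ is a non-zero multiple of one of the two components of
$$\Str(\cD'\cF)\in\K\oplus\epsilon\K .$$
We shall prove that this trace vanishes.

It is independent of the basis used to differentiate. Indeed, for an even automorphism $G$ of $\K[\epsilon]\otimes C$,
$$(G\cD G^{-1})'=G\big(\cD'+[G^{-1}G',\cD]\big)G^{-1},$$
and $\Str([G^{-1}G',\cD]\cF)=\Str(G^{-1}G'[\cD,\cF])=0$.

Let $H$ be the homology of $(\K\otimes C,\partial)$. Choose a splitting $\K\otimes C=H\oplus C_0$, with $C_0$ acyclic, and a basis of $C_0$ in which $\partial$ has entries $0$ and $1$. By proposition~\ref{trace}(a), $u$ and $\Phi$ induce commuting maps $u_H$ and $\Phi_H$ on $H$. Over a field, $u$ is chain homotopic to $u_H\oplus0$. Conjugation by $1+\epsilon k$, with $k$ odd, changes $u$ by $k\partial+\partial k$. So we may assume that $u=u_H\oplus0$.

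Finally, choose a homogeneous basis of $H$ in which $u_H$ is in Jordan form. Then $\cD'$ is zero on $C_0$, and is multiplication by $\epsilon\nu'$ on the generalized eigenspace $H_\nu$ of $u_H$. Therefore
\begin{equation}\label{secondary}
\Str(\cD'\cF)=\epsilon\sum_\nu\nu'\,m_\nu,\qquad m_\nu=\Str(\Phi_H|H_\nu).
\end{equation}

Now put $\epsilon=0$ and write $X$ as the union of $W$ and $k$ product cobordisms marked by a point. Proposition~\ref{trace} gives
$$\varphi\big(D^w_X(x^kz_0e^{tS})\big)=c\,\Str\big((\pm u_H)^k\Phi_H\big)=c\sum_\nu(\pm\nu)^km_\nu .$$
Since $\wp^N$ annihilates $D^w_X$ for some $N$, we get $\sum_\nu\nu^k(\nu^2-4)^Nm_\nu=0$ for all $k\ge0$. Hence $m_\nu=0$ unless $\nu=\pm2$, and in that case $\nu'=0$. So~\eqref{secondary} vanishes, contradicting $\varphi(f)\ne0$.
\end{proof}

The next relation needs no bound on $T_\theta$, but it allows no loop to cross the hypersurface.

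\begin{prop}\label{nilpotent}
Let $\theta$ be any primitive class, and let $\eta\in T_\theta$. Then $D^w_X(\eta z)=0$ for all $z\in\Sym^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*\ker\theta$.
\end{prop}

\begin{proof}
Assume that $\eta\ne0$. After passing to a multiple, represent it by an embedded loop whose lift $\tilde\eta$ is $\Gamma$-torsion in $M$. The class $\theta$ descends to $X_\eta$, and the module $M$ is replaced by $M/\Gamma\tilde\eta$. So $T_\theta$ is replaced by $T_\theta/\eta$, which has dimension less than $b^+$ by lemma~\ref{admissible}.

By the same lemma, a blow-up $Z$ of $X_\eta$ contains an admissible hypersurface dual to $\theta$, with $w$ replaced by $w+E$ if necessary. By~\eqref{surgery}, \eqref{blow}, \eqref{nil} and proposition~\ref{trace}(b), it suffices to show that $\Str\Phi$ is nilpotent. Here $\Phi$ is the operator of the complement of this hypersurface, marked by an arbitrary $z_0$.

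Let $X_n$ and $Z_n$ be the $n$-fold cyclic covers of $X$ and $Z$ defined by $\theta$. Then $Z_n$ is a blow-up of the result of surgery on the $n$ lifts $\eta_0,\dots,\eta_{n-1}$ of $\eta$ in $X_n$. Choose a non-zero polynomial $\sum f_k\tau^k$ which kills $\tilde\eta$. If $n$ exceeds its degree, $\sum f_k\eta_k$ bounds a rational chain in $X_n$. Capped off with the surgery discs, this chain has intersection number $\pm f_k$ with the $k$-th belt sphere. So $Z_n$ contains a non-torsion sphere of square zero.

Since $b^+(Z_n)\ge b^+(Z)>1$, lemma~\ref{ordinary} shows that the Donaldson invariants of $Z_n$ vanish. By proposition~\ref{trace}(b), $\Str\Phi^n=0$ for all large $n$. If $\Phi$ is odd, its supertrace is zero anyway. If it is even, then over any field of characteristic zero the signed multiplicity of each non-zero eigenvalue must vanish, so again $\Str\Phi=0$. Thus $\Str\Phi$ lies in every prime ideal of $\cR$, and is nilpotent.
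\end{proof}

The last relation adapts the argument which Mu\~noz gave for $b_1=0$. For a symplectic basis $\{\gamma_i\}$ of $H_1(\Si)$, put $\gamma_\Si=-2\sum_{i=1}^g\gamma_i\gamma_{g+i}$.

\begin{prop}\label{ring}
Let $\Si\subset X$ be odd, with $\Si^2=0$ and genus $g\ge1$. Suppose that $\gamma_\Si$ annihilates $D^w_X$ for every $w$. If $K$ is basic for $D^w_X(\wp^n\bullet)$, then $|K\cdot\Si|+4n\le2g-2$.
\end{prop}

\begin{proof}
Choose $w$ with $w\cdot\Si$ odd, and put $D^{(w,\Si)}_X=D^w_X+D^{w+\Si}_X$. By~\cite[theorem 2.1, proposition 2.2, lemma 2.5]{M1} and the gluing theorem~\cite[theorem 3.1]{M2}, there is an ideal $J_g\subset\C[[t]][\alpha,\beta,\gamma]$ with the following properties.
\begin{itemize}
\item If $P\in J_g$, $a\in\Lambda^*H_1(X)$ and $h\cdot\Si=1$, then
$$D^{(w,\Si)}_X\big(P(2\Si,-4x,\gamma_\Si)\,a\,e^{th}\big)=0 .$$
\item The quotient by $J_g+(\gamma)$ is a product of algebras $\bar R_r$, for $|r|\le g-1$. Each $\bar R_r$ is free over $\C[[t]]$ of rank $d_r+1$, where $d_r=\lfloor(g-1-|r|)/2\rfloor$.
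\item Modulo $t$, the only eigenvalue of $(\alpha,\beta)$ on $\bar R_r$ is $(4r,-8)$ if $r$ is odd, and $(4ri,8)$ if $r$ is even.
\end{itemize}

Since $p_{K,\wp a}=\partial_\lambda(\partial_\lambda+4)p_{K,a}$, there is a homogeneous $a\in\Lambda^*H_1(X)$ with $\deg_\lambda p_{K,a}\ge n$. Put
$$G(t,s,\lambda)=D^{(w,\Si)}_X(ae^{th+s\Si+\lambda x}),$$
and let $\alpha$ and $\beta$ act as $2\partial_s$ and $-4\partial_\lambda$. By hypothesis $\gamma$ acts as zero. So $G=\sum G_r$, where $G_r$ generates a quotient of $\bar R_r$.

By~\eqref{structure}, $G_r$ is a polynomial in $s$ and $\lambda$ over $\C[[t]]$, times $e^{(2r+t)s+2\lambda}$ for odd $r$, or times $e^{(2ri-t)s-2\lambda}$ for even $r$. The module it generates has rank at most $d_r+1$. So the polynomial has degree at most $d_r$ in $\lambda$.

The functionals $D^w_X$ and $D^{w+\Si}_X$ are supported in degrees which differ by $4$ modulo $8$. Hence, for a fourth root of unity $\zeta$,
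$$D^w_X(ae^{th+s\Si+\lambda x})=\tfrac12\big(G(t,s,\lambda)+\zeta\,G(it,is,-\lambda)\big).$$
Let $K\cdot\Si=2r$. On the right, the coefficient of $e^{(2r+t)s+2\lambda}$ comes from $G_r$ or $G_{-r}$. So it has degree at most $d_r$ in $\lambda$, and it vanishes if $|r|\ge g$. On the left, this coefficient is
$$e^{Q(th)/2}\sum_{K'\cdot\Si=2r}p_{K',a}(th+s\Si,\lambda)\,e^{tK'\cdot h}.$$
For generic $h$ with $h\cdot\Si=1$, the numbers $K'\cdot h$ are distinct and the leading coefficient of $p_{K,a}$ in $\lambda$ does not vanish identically on the line through $h$. So $n\le d_r$, which gives the inequality.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of theorem~\ref{vanish}]
We use induction on $b_1(X)$, the case $b_1=0$ being empty. Fix $w$, an integral class $S$ and $z_1\in\Sym^*(H_0(X)\oplus H_2(X))$. Define a skew form on $H_1(X)$ by
$$\omega(\eta,\eta')=D^w_X(\eta\eta'z_1).$$

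Let $\theta$ be primitive, and let $\eta$ be a loop with $\theta(\eta)=0$ which is non-zero in $H_1(X;\Q)$. The class $\theta$ descends to $X_\eta$, and the image there of $\theta\cap S$ is again $\theta\cap S$. By induction and~\eqref{surgery},
\begin{equation}\label{induction}
D^w_X\big(\eta(\theta\cap S)z\big)=0\qquad\text{for all }z\in\A(X).
\end{equation}
Also $D^w_X((\theta\cap S)z_1)=0$, by~\eqref{inT} and proposition~\ref{nilpotent}. Now $\Lambda^*H_1(X)$ is spanned by $1$, by $H_1(X)$ and by the ideal generated by $\ker\theta$. So it only remains to show that $\omega(\theta\cap S,\cdot)=0$.

By~\eqref{induction}, this functional vanishes on $\ker\theta$, so it is a multiple of $\theta$. Thus every integral vector is an eigenvector of the linear map $\theta\mapsto\omega(\theta\cap S,\cdot)$, and the map is a scalar $c$.

Suppose that $c\ne0$. Then $\eta\mapsto\omega(\eta,\cdot)$ maps $H_1(X)$ onto $H^1(X)$, so it is an isomorphism. By proposition~\ref{nilpotent} it sends $T_\theta$ into the line $\C\theta$. Hence
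$$\dim T_\theta\le1<b^+ .$$
Proposition~\ref{derivative} now gives $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Let $\imath:\Si\to X$ be the inclusion, and let $U\subset H_1(\Si;\Q)$ be the kernel of $\imath_*$. Its orthogonal complement $U^\perp$ for the intersection form consists of the Poincar\'e duals of the classes $\imath^*\theta$. These map to the classes $\theta\cap[\Si]$ in $H_1(X)$. By theorem~\ref{vanish}, every element of $U+U^\perp$ annihilates all Donaldson invariants of $X$.

This subspace is coisotropic, so it contains a Lagrangian. We can therefore choose a standard symplectic system of simple closed curves $\gamma_1,\dots,\gamma_{2g}$ on $\Si$ such that $\gamma_{g+1},\dots,\gamma_{2g}$ annihilate the invariants. In particular $\gamma_\Si$ annihilates them. This applies to every surface in every four-manifold with $b^+>1$, so the hypothesis on $\gamma_\Si$ in proposition~\ref{ring} always holds.

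Expand $b$ in monomials in $\wp$ and the $\gamma_i$. Since $p_{K,a}$ is linear in $a$, the class $K$ is basic for one of them. That monomial involves none of $\gamma_{g+1},\dots,\gamma_{2g}$. After renumbering, it is
$$\wp^n\gamma_1\cdots\gamma_m,\qquad 2n+m=d(b),\quad m\le g .$$
The curves $\gamma_1,\dots,\gamma_m$ are disjoint and do not together separate $\Si$. They are linearly independent in $H_1(X)$, since their product acts non-trivially.

Perform surgery on these $m$ loops, using framings in which one vector is tangent to $\Si$. Each surgery replaces the pair $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. We obtain a manifold $X'$ with the same intersection lattice, and a connected surface $\Si'\subset X'$ of genus $g-m$ which represents $[\Si]$ modulo torsion. By~\eqref{surgery}, $K$ is basic for $D^w_{X'}(\wp^n\bullet)$.

Lemma~\ref{ordinary} applies to $\Si'$, since it is non-torsion with non-negative square. It gives $g-m\ge1$ and
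$$|K\cdot\Si|+\Si^2\le2(g-m)-2 .$$
When $n=0$ this is the required inequality, and the last assertion of the theorem follows.

If $\Si^2>0$, or if $\Si$ is odd with $\Si^2=0$, the same is true of $\Si'$. Blow up to the odd square-zero case and apply proposition~\ref{ring}. We get
$$|K\cdot\Si|+\Si^2+4n\le2(g-m)-2 .$$
As $4n+2m=2d(b)$, this completes the proof.
\end{proof}

\begin{proof}[Proof of corollary~\ref{order}]
If $\wp^n$ does not annihilate $D^w_X$, then by~\eqref{structure} some class is basic for $D^w_X(\wp^n\bullet)$. Theorem~\ref{main} gives $4n\le2g-2$, that is, $n<\lceil g/2\rceil$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{dK}]
By theorem~\ref{vanish}, every homogeneous element of $\tilde\A(X)$ acts on $D^w_X$ as an element of $\tilde\A(\Si)$ of the same degree. Apply theorem~\ref{main} to one of degree $d(K)$ for which $K$ is basic.
\end{proof}

\begin{thebibliography}{99}
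\bibitem{BD} P. Braam and S. Donaldson, Fukaya-Floer homology and gluing formulae for polynomial invariants, in \emph{The Floer memorial volume}, Progr. Math. 133, Birkh\"auser, 1995.
\bibitem{CS} W. Chen and C. Scaduto, Nilpotency in instanton homology, and the framed instanton homology of a surface times a circle, arXiv:1612.08690.
\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, Ribbon homology cobordisms, arXiv:1904.09721.
\bibitem{DX} A. Daemi and Y. Xie, Sutured manifolds and polynomial invariants from higher rank bundles, arXiv:1701.00571.
\bibitem{Do} S. Donaldson, \emph{Floer homology groups in Yang-Mills theory}, Cambridge Tracts in Math. 147, 2002.
\bibitem{FS} R. Fintushel and R. Stern, The blowup formula for Donaldson invariants, Ann. of Math. 143 (1996), 529--546.
\bibitem{Fu} K. Fukaya, Floer homology for oriented 3-manifolds, Adv. Stud. Pure Math. 20 (1992), 1--92.
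\bibitem{HLW} He, Li and Wang, The Seiberg-Witten simple type conjecture, arXiv:2612.19395.
\bibitem{Kr} P. Kronheimer, Four-manifold invariants from higher-rank bundles, arXiv:math/0407518.
\bibitem{KM1} P. Kronheimer and T. Mrowka, Embedded surfaces and the structure of Donaldson's polynomial invariants, J. Differential Geom. 41 (1995), 573--734.
\bibitem{KM2} P. Kronheimer and T. Mrowka, Knot homology groups from instantons, J. Topol. 4 (2011), 835--918.
\bibitem{LM} F. Lin and M. Miller Eismeier, On integral rigidity in Seiberg-Witten theory, arXiv:2409.17884.
\bibitem{Mi} J. Milnor, Infinite cyclic coverings, in \emph{Conference on the topology of manifolds}, Prindle, Weber \& Schmidt, 1968, 115--133.
\bibitem{M1} V. Mu\~noz, Higher type adjunction inequalities for Donaldson invariants, arXiv:math/9901046.
\bibitem{M2} V. Mu\~noz, Fukaya-Floer homology of $\Sigma\times S^1$ and applications, arXiv:math/9804081.
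\bibitem{M3} V. Mu\~noz, Basic classes for four-manifolds not of simple type, arXiv:math/9811089.
\bibitem{MW} V. Mu\~noz and B.-L. Wang, Seiberg-Witten-Floer homology of a surface times a circle for non-torsion spin-c structures, arXiv:math/9905050.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, Higher type adjunction inequalities in Seiberg-Witten theory, arXiv:math/0005268.
\bibitem{Su} C. Sung, Some refined higher type adjunction inequalities on 4-manifolds, arXiv:1406.4243.
\end{thebibliography}

\end{document}
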